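# Minimum distances of the cyclic codes with zeros $\{1,\,2^a+1,\,2^b+1\}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, via curves with an involution over $\mathbb F_2$, the minimum distance of every binary cyclic code of length $2^n-1$, $n\ge4$, with zeros $\{1,2^a+1,2^b+1\}$. Only the two known families correct three errors, which answers a question of Herbert and Sarkar.

*Mathematics Subject Classification*: 94B15, 11T71, 14G15, 14H70.

## 0 Introduction

Let $n\ge4$ be an integer. Which binary cyclic codes of length $2^n-1$ with three zeros correct three errors, as the BCH code with zeros $\{1,3,5\}$ does? No complete list is known. With $s$ prime to $n$, minimum distance $7$ has been proved:

- for $\{1,2^s+1,2^{2s}+1\}$, in [K71] when $n$ is odd and in [BH09] for every $n$,
- for $\{1,2^s+1,2^{3s}+1\}$ and $\{2^s+1,2^{3s}+1,2^{5s}+1\}$, when $n$ is odd, in [K71], and
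- for two triples with a zero of binary weight three, when $n$ is odd, in [C+00] and [ZSH10].

Bracken and Helleseth [BH09] ask for further triples. Herbert and Sarkar [HS11] study the class $\{1,2^a+1,2^b+1\}$. They determine its triple-error-correcting members for $n<20$, and leave open whether $\{1,2^s+1,2^{rs}+1\}$ corrects three errors when $r>3$.

Here we settle this class for all $n$, $a$ and $b$.

### 0.1 Parametrization of the codes

Let $L=\mathbb F_{2^n}$. For $a$ and $b$ in $\mathbb Z/n\mathbb Z$, put $\sigma x=x^{2^a}$, $\tau x=x^{2^b}$ and
$$\operatorname{syn}(x)=(x,\ x\,\sigma x,\ x\,\tau x).$$
We identify a word with its support. The code with zeros $\{1,2^a+1,2^b+1\}$ is then
$$\mathcal C_{a,b}=\Big\{A\subseteq L^*:\sum_{x\in A}\operatorname{syn}(x)=0\Big\}.$$
It depends only on the set $\{\pm a,\pm b\}$. Let $d$ be its minimum distance.

We call $(a,b)$ a *Kasami pair* if there is a unit $s$ of $\mathbb Z/n\mathbb Z$ such that

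- $\{\pm a,\pm b\}=\{\pm s,\pm2s\}$, or
- $n$ is odd and $\{\pm a,\pm b\}=\{\pm s,\pm3s\}$.

### 0.2 Main Theorem

**Theorem 0.1.** *For all $n\ge4$ and all $a,b$,*
$$d=\begin{cases}3,&\text{if }\gcd(a,b,n)>1,\\ 7,&\text{if }(a,b)\text{ is a Kasami pair},\\ 5,&\text{otherwise.}\end{cases}$$

The first case is elementary and the second is due to [K71] and [BH09]. The new assertion is the third. It answers the question of [HS11]:

**Corollary 0.2.** *Let $\gcd(s,n)=1$. The code with zeros $\{1,2^s+1,2^{rs}+1\}$ corrects three errors if and only if*

- *$n$ divides one of $r\pm2$, $2r\pm1$, or*
- *$n$ is odd and divides one of $r\pm3$, $3r\pm1$.*

*In particular it never does when $r>3$ and $n>3r+1$.*

The next statement was observed in [HS11] for $n<14$. For the Kasami pairs with $n$ odd it goes back to [K71].

**Corollary 0.3.** *If $\mathcal C_{a,b}$ corrects three errors, then it has the weight distribution of the BCH code $\mathcal C_{1,2}$.*

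The proofs use no machine computation. We do not treat:

- triples with a zero of binary weight greater than two,
- triples $\{2^a+1,2^b+1,2^c+1\}$ with $a,b,c$ all nonzero, and
- codes with more than three zeros.

### 0.3 Outline

We must produce a word of weight at most $5$. The equations for such a word have degrees $2^a+1$ and $2^b+1$, so estimates of Weil type help only when $a$ and $b$ are small compared with $n$. We regard $\sigma$ and $\tau$ instead as the two unit shifts of $\mathbb Z^2$, with period lattice
$$\Lambda=\{(i,j):\sigma^i\tau^j=1\}.$$

In Section 1 we show that it suffices to find $c$ in $L$ for which the *discrete Moutard equation*
$$w+\sigma\tau w=c\,(\sigma w+\tau w)\tag{$*$}$$
has four $\mathbb F_2$-independent solutions in $L$. We also construct a symmetric Laurent polynomial $F$ in $\mathbb F_2[\Lambda]$ that vanishes to order at least five at the identity of the torus.

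In Section 2 we lift $\sigma$ and $\tau$ to operators $S$ and $T$ on the functions of the curve $F=0$, and construct a quadratic form compatible with them. In Section 3 we find a self-dual module at the singular point and compute the dimensions of its spaces of sections. In Section 4 one such section yields four solutions of $(*)$. Sections 5 and 6 complete the classification.

Several ideas are borrowed.

- The passage from sheaves on curves to Frobenius operators, and the vanishing argument of Lemma 3.2, are Drinfeld's [D77], as presented by Mumford [M78].
- Over $\mathbb C$, the discrete Moutard equation is solved by curves with an involution in [DGNS04] and [Do06].
- Spectral curves of doubly periodic operators are studied in [KO06].
- The use of a residue quadratic form to control parities comes from [M71].

We need these constructions over $\mathbb F_2$, with a prescribed period lattice, a wildly ramified involution, and a singular point of which only a lower bound for the multiplicity is known.

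## 1 Groundwork

### 1.1 Words of small weight

Define the alternating $\mathbb F_2$-bilinear map $B=(B_\sigma,B_\tau)$ by
$$B_\sigma(x,y)=x\,\sigma y+y\,\sigma x,\qquad B_\tau(x,y)=x\,\tau y+y\,\tau x.$$
Then
$$\operatorname{syn}(x)+\operatorname{syn}(y)+\operatorname{syn}(x+y)=(0,B(x,y)).\tag{1.1}$$
A *plane* is a two-dimensional $\mathbb F_2$-subspace $\Pi$ of $L$. We write $B(\Pi)$ for the value of $B$ on any basis of $\Pi$.

**Lemma 1.1.**

1. *We have $d\in\{3,5,7\}$, and $d=3$ if and only if $\gcd(a,b,n)>1$.*
2. *If $B$ vanishes on a plane, or takes the same value on two distinct planes, then $d\le5$.*

*Proof:* Let $A$ be a word of even weight and $y$ in $A$. By (1.1), the set $(A+y)\setminus\{0\}$ is again a word. So $d$ is odd, and clearly $d\ne1$. Since $\operatorname{syn}$ is quadratic over $\mathbb F_2$, the nonzero vectors of a three-dimensional subspace form a word. So $d\le7$.

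The words of weight $3$ are the sets $\Pi\setminus\{0\}$ with $B(\Pi)=0$. For a basis $x,y$ of $\Pi$, this condition says that $\sigma$ and $\tau$ fix $x/y\notin\mathbb F_2$. This proves 1.

If $B(\Pi)=B(\Pi')$ and $\Pi\ne\Pi'$, then the symmetric difference of $\Pi$ and $\Pi'$ is a nonzero word of weight at most $6$. This proves 2. ∎

### 1.2 The Moutard equation

**Lemma 1.2.** *Let $\gcd(a,b,n)=1$. If for some $c$ in $L$ the solutions of $(*)$ form an $\mathbb F_2$-space of dimension at least $4$, then $d\le5$.*

*Proof:* Put
$$Z=\{(u,v)\in L^2:u+\tau u=v+\sigma v\},\qquad Z_0=\{B(1,y'):y'\in L\}\subseteq Z.$$
The common fixed field of $\sigma$ and $\tau$ is $\mathbb F_2$, so $\dim Z_0=n-1$. This fixed field is also the orthogonal complement of $(1+\tau)L+(1+\sigma)L$ for the trace form, so $\dim Z=n+1$.

Expanding both sides gives, for all $x$ and $y$,
$$(1+\tau)B_\sigma(x,y)+(1+\sigma)B_\tau(x,y)=(x+\sigma\tau x)(\sigma y+\tau y)+(y+\sigma\tau y)(\sigma x+\tau x).$$
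The right-hand side vanishes if $x$ and $y$ solve $(*)$.

Choose a three-dimensional space $X$ of solutions with $1\notin X$. Then $B$ induces a linear map $\bigwedge^2X\to Z/Z_0$ from dimension $3$ to dimension $2$. Every element of $\bigwedge^2X$ is decomposable. Hence $B(\Pi)=B(1,y')$ for some plane $\Pi\subset X$ and some $y'$ in $L$. As $1\notin\Pi$, Lemma 1.1 applies. ∎

### 1.3 Two combinatorial Lemmas

From here to the end of Section 4, let $r\ge1$ be an integer such that
$$n\text{ is odd or }r\text{ is even.}\tag{H}$$
Put $e=\gcd(r,n)$ and
$$\Lambda=\{(i,j)\in\mathbb Z^2:ri+j\equiv0\bmod n\},\qquad\Delta=[0,n]^2,\qquad\delta=(n,n).$$
The lattice $\Lambda$ has index $n$ in $\mathbb Z^2$ and basis $(1,-r),(0,n)$. By (H) we have $\delta\notin2\Lambda$. Therefore $\Lambda_0=\mathbb Z\delta+2\Lambda$ has index $2$ in $\Lambda$.

A class in $\Lambda/4\Lambda$ is *missed* if it has no representative in the interior of $\Delta$.

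**Lemma 1.3.** *Let $r\le n/2$. Suppose that $\gcd(n,r)$, $\gcd(n,r-1)$ and $\gcd(n,r+1)$ are at most $3$, and that $(r,1)$ is not a Kasami pair. Then each coset of $\Lambda_0$ contains at most two missed classes.*

*Proof:* **Case 1.** Let $n\ge19$. We show that at most two classes are missed altogether.

Let $\lambda$ be a shortest nonzero vector of $\Lambda$ for the maximum norm. It is primitive in $\Lambda$. Let $u\le v$ be the absolute values of its coordinates. By Minkowski's theorem $v\le\sqrt n$, and so
$$n/v>4.$$
If $u=0$ or $u=v$, then $n$ divides one of $v$, $rv$, $(r\pm1)v$. This gives $n\le3v$, which is impossible. If $(u,v)=(1,2)$, then $r\equiv\pm2$ or $2r\equiv\pm1$. If $(u,v)=(1,3)$, then $r\equiv\pm3$ or $3r\equiv\pm1$, and $n$ is odd by (H). Both give Kasami pairs. Hence $1\le u<v$ and $u+v\ge5$.

The function $\det(\lambda,\cdot)/n$ maps $\Lambda$ onto $\mathbb Z$. After adding an integer, it maps $\Delta$ onto $[0,u+v]$, and we call it the *level*. The classes of $\Lambda/4\Lambda$ form four rows of four, according to the level modulo $4$.

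For an integer $0<k<u+v$, the interior points of $\Delta$ of level $k$ form an open segment. Its length in units of $\lambda$ is
$$\frac{n}{uv}\,\min(k,\ u,\ u+v-k).$$
If this length exceeds an integer $h\le4$, then the segment contains $h$ consecutive points of $\Lambda$, and these represent $h$ distinct classes of its row. Thus no class is missed in the rows of the levels $u,\dots,v$.

- If $v\ge u+3$, these are all four rows.
- If $v=u+2$, then $u\ge2$. The remaining row is that of level $u-1$, whose segment has length greater than $2$.
- If $v=u+1$, then $u\ge2$. The remaining rows are those of the levels $u-1$ and $v+1$. Both segments have length $\frac{u-1}{u}\cdot\frac nv$. This equals $n/6>3$ for $u=2,3$, and exceeds $\frac34\cdot4=3$ for $u\ge4$.

In each case at most two classes are missed.

**Case 2.** Let $n\le18$. The hypotheses force $4\le r\le n/2$. Among such pairs $(n,r)$ satisfying (H):

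- the conditions on the greatest common divisors exclude $(8,4)$, $(10,4)$, $(12,4)$, $(12,6)$, $(14,6)$, $(15,4)$, $(15,5)$, $(15,6)$, $(16,4)$, $(16,8)$, $(18,6)$, $(18,8)$;
- $(r,1)$ is a Kasami pair for $(9,4)$, $(11,4)$, $(11,5)$, $(13,4)$, $(13,6)$, $(15,7)$, $(17,6)$, $(17,8)$.

Seven pairs remain. Use the coordinates $(i,k)$ on $\Lambda$, where $k=(ri+j)/n$. Then $\delta=(n,r+1)$, and the interior points are the $(i,\lceil ri/n\rceil)$ with $0<i<n$ and $n\nmid ri$. Reducing these points modulo $4$ gives:

| $(n,r)$ | $\Lambda_0$ | missed in $\Lambda_0$ | missed outside $\Lambda_0$ |
|---|---|---|---|
| $(13,5)$ | $k$ even | $(2,2),(3,0)$ | $(0,3),(1,3)$ |
| $(14,4)$ | $i$ even | $(0,1),(2,0)$ | $(3,2),(3,3)$ |
| $(16,6)$ | $i$ even | $(0,0),(0,3)$ | $(1,3),(3,0)$ |
| $(17,4)$ | $i+k$ even | none | none |
| $(17,5)$ | $k$ even | $(2,0),(3,2)$ | none |
| $(17,7)$ | $k$ even | $(2,0),(3,0)$ | none |
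| $(18,4)$ | $i$ even | none | none |

∎

Let $R=\mathbb F_2[\Lambda]$, with monomials $z^\lambda$. Let $\mathfrak m$ be its augmentation ideal and $\iota$ the involution $z^\lambda\mapsto z^{-\lambda}$. Choose a basis $\lambda_1,\lambda_2$ of $\Lambda$ with $\lambda_1\equiv\delta\bmod2\Lambda$, and put $\xi_i=1+z^{\lambda_i}$. Then $\mathfrak m=(\xi_1,\xi_2)$ and $\iota\xi_i=z^{-\lambda_i}\xi_i$. Therefore
$$\iota\text{ acts trivially on }\mathfrak m^k/\mathfrak m^{k+1}\text{ for every }k.\tag{1.2}$$

We call $F$ in $R$ *admissible* if

- (A1) its exponents lie in $\Delta$, and its terms on the lower edge of $\Delta$ sum to $\phi(z^{(n/e,0)})$, where $\phi$ in $\mathbb F_2[X]$ is irreducible of degree $e$ and $\phi(0)=1$,
- (A2) $z^\delta\,\iota F=F$, and
- (A3) $F\in\mathfrak m^5$.

**Lemma 1.4.** *If each coset of $\Lambda_0$ contains at most two missed classes, then an admissible polynomial exists.*

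*Proof:* Choose $\phi$ as in (A1) and start from $\phi(z^{(n/e,0)})+z^\delta\phi(z^{(-n/e,0)})$. This satisfies (A1) and (A2). Both conditions persist if we add $z^\lambda+z^{\delta-\lambda}$ for an interior point $\lambda$.

Since $\delta\notin2\Lambda$, the map $\lambda\mapsto\delta-\lambda$ divides the eight classes of each coset of $\Lambda_0$ into four pairs. By (A2), the image of our polynomial in $\mathbb F_2[\Lambda/4\Lambda]$ has equal coefficients on the two classes of a pair. The additions above let us choose this coefficient freely on every pair that is not missed. At most one pair in each coset is missed. So we obtain $F$ whose image has constant coefficients on each coset.

Now $\mathbb F_2[\Lambda/4\Lambda]=R/(\xi_1^4,\xi_2^4)$, and the sum of the classes in $\Lambda_0$ is $\xi_1^3\xi_2^2$. Hence
$$F=\alpha_1\xi_1^4+\alpha_2\xi_2^4+G,\qquad\alpha_i\in\mathbb F_2,\quad G\in\mathfrak m^5.$$
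We have $\iota\xi_i^4\equiv\xi_i^4\bmod\mathfrak m^8$. With (1.2) this gives $\iota F\equiv F\bmod\mathfrak m^6$. By (A2), it follows that $(1+z^\delta)F\in\mathfrak m^6$. Since $1+z^\delta\equiv\xi_1\bmod\mathfrak m^2$, we conclude $F\in\mathfrak m^5$. ∎

## 2 The curve $C$ and the shifts $S$ and $T$

In Sections 2 to 4 we assume that $\tau$ generates $\operatorname{Gal}(L/\mathbb F_2)$, that $\sigma=\tau^r$, and that $F$ is admissible.

We use two results of class field theory for global function fields [AT]:

- (C1) In a cyclic extension, an element that is a norm at every place is a norm. At an unramified place of local degree $f$, the local norms are the elements whose valuation is divisible by $f$.
- (C2) For a separable quadratic extension that is ramified at some place, the norm map on divisor class groups is surjective. (By Artin reciprocity its cokernel is the Galois group modulo all inertia groups.)

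### 2.1 The places of $C$

**Lemma 2.1.** *The polynomial $F$ is irreducible. The smooth projective curve $C$ with function field $K=\operatorname{Frac}(R/F)$ has constant field $\mathbb F_2$. It has distinct places $P,P'$ of degree $1$ and $Q,Q'$ of degree $e$ such that, for all $(i,j)$ in $\Lambda$,*
$$\operatorname{div}z^{(i,j)}=i\,(P-P')+\frac je\,(Q-Q').\tag{2.1}$$

*Proof:* By (A1) and (A2), the Newton polygon of $F$ is $\Delta$. The vectors $(n/e,0)$ and $(0,n)$ are primitive in $\Lambda$. The polynomial of each horizontal edge is $\phi$ or its reciprocal, and that of each vertical edge is $1+X$. All four are irreducible.

Suppose that $F$ is a product of two non-units. Their Newton polygons are Minkowski summands of $\Delta$, hence possibly degenerate rectangles, and edge polynomials multiply. So one factor has width zero and the other has height zero. Up to monomials, the factors are then $1+z^{(0,n)}$ and $\phi(z^{(n/e,0)})$. Neither lies in $\mathfrak m^2$, which contradicts (A3).

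Consider the closure of $F=0$ in the toric surface of $\Delta$. It avoids the fixed points of the torus. It meets each of the four boundary divisors in the zero scheme of the edge polynomial, which is a single reduced closed point. So the curve is regular at these four points. The order of a monomial there equals its order along the boundary divisor, namely $i$, $-i$, $j/e$ and $-j/e$. This gives (2.1). Since $P$ has degree $1$, the constant field is $\mathbb F_2$. ∎

By (A2), $\iota$ acts on $C$. By (2.1), it exchanges $P$ with $P'$ and $Q$ with $Q'$. Let $\pi\colon C\to C'$ be the quotient, and $K'$ the function field of $C'$. Let $\Sigma$ be the finite set of places of $C$ above the point $\mathfrak m$ of $F=0$. It is stable under $\iota$.

**Lemma 2.2.** *The map $\pi$ is unramified outside $\Sigma$, and ramified at some place of $\Sigma$.*

*Proof:* A ramified place is fixed by $\iota$, so it is none of $P,P',Q,Q'$. Moreover $\iota$ acts trivially on its residue field. There $z^{2\lambda}=1$, and hence $z^\lambda=1$, for all $\lambda$. So the place lies in $\Sigma$.

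By (H), one of $(0,n)$ and $(1,-r)$ is a vector $\lambda=(i,j)$ with $i+j$ odd. By Hilbert's Theorem 90, $z^\lambda=f/\iota f$ for some $f$ in $K^*$. By (2.1), the divisor $\operatorname{div}f-iP-\frac jeQ$ is invariant under $\iota$, and its degree is odd. If $\pi$ were unramified, every invariant divisor would be a pullback from $C'$ and have even degree. ∎

### 2.2 The shifts

We extend constants to $L$ and write $C_L$, $C'_L$, $K_L$, $K'_L$. The automorphisms $\sigma$ and $\tau$ act on the constants and commute with $\iota$. We keep the letter $\Sigma$ for the set of places of $C_L$ above $\Sigma$.

On $C_L$ we have $Q=Q_0+\tau Q_0+\dots+\tau^{e-1}Q_0$ for a rational point $Q_0$. Put $Q_0'=\iota Q_0$. The points of $C_L$ above $P,P',Q,Q'$ are the *boundary points*. Since $e\mid r$, each of them is fixed by $\sigma$.

**Lemma 2.3.** *There are $t$ in $K_L^*$, a divisor $E$ on $C_L$ and a nonzero rational differential $\Omega$ on $C'_L$ such that*

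1. *$N_{K_L/K}(t)=z^{(0,n)}$,*
2. *$\operatorname{div}t=\tau E-E+Q_0-Q_0'$,*
3. *$\tau\Omega=t\cdot\iota t\cdot\Omega$, and*
4. *$\operatorname{div}\pi^*\Omega=E+\iota E$ outside $\Sigma$.*

*Proof:* The extension $K_L/K$ is cyclic and unramified, with local degree $n/e$ at $Q$ and $Q'$. The divisor of $z^{(0,n)}$ is $\frac ne(Q-Q')$. So (C1) gives $t$ satisfying 1.

The divisor $\operatorname{div}t-Q_0+Q_0'$ is killed by $1+\tau+\dots+\tau^{n-1}$. Its coefficients therefore sum to zero on each orbit of $\tau$, and it has the form $\tau E-E$. This is 2.

The element $t\cdot\iota t$ of $K'_L$ has norm $1$ to $K'$. So it equals $\tau u/u$ for some nonzero $u$ in $K'_L$. Let $\Omega$ be $u$ times a nonzero rational differential of $C'$. This gives 3.

By 2 and 3, the divisor $\operatorname{div}\pi^*\Omega-E-\iota E$ is invariant under $\tau$ and $\iota$. Outside $\Sigma$ the Galois cover $C_L\to C'$ is unramified, so there this divisor is the pullback of a divisor $A'$ on $C'$. By Lemma 2.2 and (C2), we have $A'=\operatorname{div}f+\pi_*A$ with $f$ in $K'^*$ and $A$ a divisor on $C$. Replace $\Omega$ by $\Omega/f$ and $E$ by $E+A$. This preserves 2 and 3 and gives 4. ∎

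Define the commuting $K$-linear bijections
$$T\psi=t\cdot\tau\psi,\qquad S=z^{(1,-r)}\,T^r$$
of $K_L$. Over $L$, the map $T$ is $\tau$-semilinear and $S$ is $\sigma$-semilinear. Moreover $T^n=z^{(0,n)}$.

Write $[\psi]=\operatorname{div}\psi+E$. Lemma 2.3 and (2.1) give
$$[T\psi]=\tau[\psi]+Q_0-Q_0',\qquad[S\psi]=\sigma[\psi]+P-P'.\tag{2.2}$$

### 2.3 The quadratic form

For the standard properties of residues we refer to [S, Chapter II]. All residues are traced down to $L$. Define a quadratic form on the $L$-space $K_L$ by
$$q(\psi)=\sum_{x\in\pi(\Sigma)}\operatorname{Res}_x(\psi\cdot\iota\psi\cdot\Omega).$$
Residues commute with the trace of $\pi$. So the polar form of $q$, which is alternating, is
$$\langle\psi,\psi'\rangle=\sum_{x\in\Sigma}\operatorname{Res}_x(\psi\cdot\iota\psi'\cdot\pi^*\Omega).$$
The definitions and part 3 of Lemma 2.3 give, for $\lambda$ in $\Lambda$ and $f$ in $K_L$,
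$$q(T\psi)=\tau q(\psi),\qquad q(z^\lambda\psi)=q(\psi),\qquad\langle f\psi,\psi'\rangle=\langle\psi,\iota f\cdot\psi'\rangle.\tag{2.3}$$
Part 4 of that lemma gives
$$\operatorname{div}\pi^*(\psi\cdot\iota\psi\cdot\Omega)=[\psi]+\iota[\psi]\quad\text{outside }\Sigma.\tag{2.4}$$

For a divisor $D$ on $C_L$, let $I(D)$ be the space of all $\psi$ with $\operatorname{div}\psi+D\ge0$ at the places of $\Sigma$. A *$\Sigma$-lattice* is an $L$-subspace of $K_L$ lying between two spaces of this form. Any two have a finite relative dimension
$$[\mathcal M:\mathcal M']=\dim_L\mathcal M/(\mathcal M\cap\mathcal M')-\dim_L\mathcal M'/(\mathcal M\cap\mathcal M').$$
By local duality,
$$I(D)^\perp=I(\operatorname{div}\pi^*\Omega-\iota D),\tag{2.5}$$
and the pairing of $I(D')/I(D)$ with $I(D)^\perp/I(D')^\perp$ is perfect for $D\le D'$. So $\perp$ is an involution on $\Sigma$-lattices, and $[\mathcal M:\mathcal M']=[\mathcal M'^\perp:\mathcal M^\perp]$.

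A $\Sigma$-lattice is *stable* if $T$ and all $z^\lambda$ map it onto itself. Then so does $S$. By (2.3), the orthogonal of a stable $\Sigma$-lattice is stable.

## 3 Vanishing of sections of stable lattices

### 3.1 A self-dual lattice

**Proposition 3.1.** *There is a stable $\Sigma$-lattice $\mathcal N$ with $\mathcal N^\perp=\mathcal N$ and $\dim_L\mathcal N/\mathfrak m\mathcal N\ge5$.*

*Proof:* Let $m\ge5$ be the multiplicity of $F=0$ at $\mathfrak m$. Blow up this point once, and let $\mathcal A\subset K$ be the semilocal ring of the strict transform at the points above $\mathfrak m$. It lies between $(R/F)_{\mathfrak m}$ and its normalization.

The ideal $\mathfrak m\mathcal A$ is invertible, hence principal, say $\mathfrak m\mathcal A=\xi\mathcal A$. The scheme $\operatorname{Spec}\mathcal A/\xi\mathcal A$ is the projectivized tangent cone, so $\dim_{\mathbb F_2}\mathcal A/\xi\mathcal A=m$. The involution $\iota$ preserves $\mathcal A$, and by (1.2) it acts trivially on $\mathcal A/\xi\mathcal A$. Let $J\supseteq\xi\mathcal A$ be the Jacobson radical of $\mathcal A$.

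Consider the stable $\Sigma$-lattices $\mathcal N$ that are $\mathcal A$-modules and satisfy $\mathcal N\subseteq\mathcal N^\perp$. By (2.2) and (2.5), the space $I(E-k\sum_{x\in\Sigma}x)$ is one of them for large $k$. Choose $\mathcal N$ so that $V=\mathcal N^\perp/\mathcal N$ has least dimension. Then $V$ has no nonzero totally isotropic $L$-subspace preserved by $\mathcal A$ and $T$.

Suppose $V\ne0$. The ideal $J$ acts nilpotently on $V$, so there is a largest $k$ with $J^kV\ne0$. If $k\ge1$, then $J^{2k}V=0$, and $J^kV$ is totally isotropic by (2.3). This is excluded, so $JV=0$.

Hence $T^n=z^{(0,n)}$ is the identity on $V$. By Galois descent there is $v\ne0$ in $V$ with $Tv=v$. The $L$-span of $\mathcal Av$ is preserved by $\mathcal A$ and $T$.

Let $f,f'$ be in $\mathcal A$. The ring $\mathcal A/J$ is a product of finite fields of characteristic $2$, and $\iota$ acts trivially on it. So there is $h$ in $\mathcal A$ with
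$$f\cdot\iota f'\equiv h^2\equiv h\cdot\iota h\mod J.$$
By (2.3) we get $\langle fv,f'v\rangle=\langle hv,hv\rangle=0$. The span is therefore totally isotropic, a contradiction. Thus $\mathcal N=\mathcal N^\perp$.

Finally $\mathfrak m\mathcal N=\xi\mathcal N$. The number $[\mathcal M:\xi\mathcal M]$ is the same for every $\Sigma$-lattice $\mathcal M$, and it equals $m$ for $\mathcal M=\mathcal A\otimes L$. ∎

We fix such an $\mathcal N$.

### 3.2 The spaces $H(\mathcal M,D)$

For a $\Sigma$-lattice $\mathcal M$ and a divisor $D$ supported on the boundary points, put
$$H(\mathcal M,D)=\{\psi\in\mathcal M:\psi=0\text{ or }[\psi]+D\ge0\text{ outside }\Sigma\}.$$

**Lemma 3.2** (Analog of Drinfeld's vanishing lemma, see [D77] and [M78])**.** *If $\mathcal M$ is stable, then*
$$\dim_LH(\mathcal M,D)=\max\big(0,\ \deg D+[\mathcal M:\mathcal N]\big).$$

*Proof:* Let $g$ be the genus of $C$. By self-duality of $\mathcal N$, (2.5) and part 4 of Lemma 2.3,
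$$2\,[\mathcal N:I(E)]=[I(E)^\perp:I(E)]=2g-2-2\deg E.$$
Put $h(k)=\dim_LH(\mathcal M,D+kP)$. Then $h(k)=0$ for $k\ll0$. For $k\gg0$, global sections have arbitrary prescribed jets of any fixed order at $\Sigma$, and Riemann–Roch gives
$$h(k)=\deg(E+D)+k+1-g+[\mathcal M:I(E)]=\deg D+k+[\mathcal M:\mathcal N].$$

Because $\sigma$ fixes the boundary points, (2.2) shows that $S$ maps $H(\mathcal M,D')$ bijectively onto $H(\mathcal M,D'-P+P')$ for every boundary divisor $D'$. So both of
$$H(\mathcal M,D+(k+1)P)\quad\text{and}\quad H(\mathcal M,D+kP+P')$$
have dimension $h(k+1)$. Their intersection has dimension $h(k)$. Their sum lies in $H(\mathcal M,D+(k+1)P+P')$, which has dimension $h(k+2)$.

Therefore the differences $h(k+1)-h(k)$ are nondecreasing. They are $0$ or $1$, since $P$ is rational. Together with the values of $h$ at both ends, this forces $h(k)=\max(0,\deg D+k+[\mathcal M:\mathcal N])$ for all $k$. ∎

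### 3.3 The lattices $\mathcal N^-$ and $\mathcal N^+$

The polar form vanishes on $\mathcal N$. So $\sqrt q$ is an $L$-linear form on $\mathcal N$. Put
$$\mathcal N^-=\{\psi\in\mathcal N:q(\psi)=0\},\qquad\mathcal N^+=(\mathcal N^-)^\perp.$$
The space $\mathcal N^-$ contains all functions vanishing to high order at $\Sigma$. By (2.3), both $\mathcal N^-$ and $\mathcal N^+$ are stable $\Sigma$-lattices.

**Lemma 3.3.**

1. *We have $[\mathcal N^+:\mathcal N]=[\mathcal N:\mathcal N^-]=1$.*
2. *We have $\mathfrak m\mathcal N^+\subseteq\mathcal N$ and $\dim_L\mathcal N^+/\mathfrak m\mathcal N^+\ge4$.*

*Proof:* By Lemma 3.2 there is $\varphi\ne0$ in $H(\mathcal N,P)$, whereas $H(\mathcal N,0)$ and $H(\mathcal N,P-P')$ are zero. So $[\varphi]$ has coefficient $-1$ at $P$ and coefficient $0$ at $P'$. By (2.4), the differential $\varphi\cdot\iota\varphi\cdot\Omega$ has a simple pole at the rational point $\pi(P)$, and no other pole outside $\pi(\Sigma)$. The residue theorem gives $q(\varphi)\ne0$. This proves 1.

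The elements of $\mathfrak m$ vanish on $\Sigma$, so they act nilpotently on the line $\mathcal N^+/\mathcal N$. Hence they kill it. Write $\mathcal N^+=\mathcal N\oplus Lv$. Then $\mathfrak m^2v\subseteq\mathfrak m\mathcal N$, and so
$$\mathfrak m\mathcal N^+=\mathfrak m\mathcal N+L\xi_1v+L\xi_2v.$$
By Proposition 3.1, this has codimension at least $5+1-2=4$ in $\mathcal N^+$. ∎

## 4 The solutions of the Moutard equation

By Lemmas 3.2 and 3.3,
$$\dim_LH(\mathcal N^\pm,D)=\max(0,\deg D\pm1).\tag{4.1}$$

**Lemma 4.1.** *There are $\psi\ne0$ in $H(\mathcal N^+,0)$ and $c$ in $L$ such that*
$$\psi+ST\psi=c\,(S\psi+T\psi).$$

*Proof:* On the line $\mathcal N^+/\mathcal N$ all $z^\lambda$ act trivially, so there $T^n=1$ and $S=T^r$. Hence this line has a nonzero vector fixed by $S$ and $T$. The line $H(\mathcal N^+,0)$ maps isomorphically onto $\mathcal N^+/\mathcal N$, because $H(\mathcal N,0)=0$. Let $\psi$ be the preimage of the fixed vector.

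The four functions $\psi$, $S\psi$, $T\psi$, $ST\psi$ are then congruent modulo $\mathcal N$. By (2.4) and the residue theorem, $q(\psi)=0$. By (2.3), $q$ vanishes on all four.

The form $q$ descends to $\mathcal N^+/\mathcal N^-$. Choose $\varphi$ in $\mathcal N$ with $q(\varphi)\ne0$. Modulo $\mathcal N^-$, each element of $\psi+\mathcal N$ equals $\psi+u\varphi$ for some $u$ in $L$, and
$$q(\psi+u\varphi)=u\langle\psi,\varphi\rangle+u^2q(\varphi).$$
This vanishes for at most two values of $u$. So the four functions lie in at most two classes modulo $\mathcal N^-$.

By (2.2),
$$S\psi\in H(\mathcal N^+,P'-P),\qquad T\psi\in H(\mathcal N^+,Q_0'-Q_0),$$
$$ST\psi\in H(\mathcal N^+,P'-P+Q_0'-Q_0).$$
Suppose $S\psi\equiv\psi\bmod\mathcal N^-$. Then $\psi+S\psi$ lies in $H(\mathcal N^-,P')=0$. So $\psi=S\psi$ lies in $H(\mathcal N^+,-P)=0$, a contradiction. The same argument with $Q_0$ and $Q_0'$ shows $T\psi\not\equiv\psi$. Applying $S$ gives $ST\psi\not\equiv S\psi$.

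As there are only two classes, $\psi\equiv ST\psi$ and $S\psi\equiv T\psi$. Thus $\psi+ST\psi$ and $S\psi+T\psi$ both lie in $H(\mathcal N^-,P'+Q_0')$, which is a line by (4.1). The second is nonzero, for otherwise $S\psi$ would lie in $H(\mathcal N^+,-P-Q_0)=0$. So the first is a multiple of the second. ∎

**Proposition 4.2.** *Let $b$ be a unit and $a=rb$, where $r$ satisfies* (H)*. If an admissible polynomial exists, then $d\le5$.*

*Proof:* Let $Y=\mathcal N^+/\mathfrak m\mathcal N^+$ and $k=\dim_LY\ge4$. On $Y$ we have $T^n=1$ and $S=T^r$. Choose a basis of $Y$ fixed by $T$. In this basis, $S$ and $T$ act on coordinates as $\sigma$ and $\tau$. Let $w_1,\dots,w_k$ in $L$ be the coordinates of the image of $\psi$. By Lemma 4.1, each $w_j$ solves $(*)$.

It remains to see that they are independent. For $i\ge0$, the function $S^i\psi$ lies in $H(\mathcal N^+,iP'-iP)$ but not in $H(\mathcal N^+,iP'-(i+1)P)=0$. So $\psi,S\psi,\dots,S^{k-1}\psi$ have distinct orders at $P$. They are therefore $L$-independent elements of $H(\mathcal N^+,(k-1)P')$.

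The kernel of the map from this space to $Y$ is $H(\mathfrak m\mathcal N^+,(k-1)P')$. The $\Sigma$-lattice $\mathfrak m\mathcal N^+$ is stable and $[\mathfrak m\mathcal N^+:\mathcal N]=1-k$, so the kernel is zero by Lemma 3.2.

Hence the $k\times k$ matrix $(\sigma^iw_j)$ is invertible, and $w_1,\dots,w_k$ are independent over $\mathbb F_2$. Lemma 1.2 gives $d\le5$. ∎

*Remark.* For $(i,j)\ne0$ in $\Lambda$, the function $1+z^{(i,j)}$ on $C$ has degree $|i|+|j|$ by (2.1). Its zeros on $\Sigma$ have total degree at least $5$ by (A3). For a Kasami pair, $\Lambda$ contains a nonzero vector with $|i|+|j|\le4$, so no admissible polynomial exists.

## 5 Eliminating pairs $(a,b)$

**Lemma 5.1.** *We have $d\le5$ in each of the following cases:*

1. *$\gcd(n,u)\ge4$ for some $u$ in $\{a,\ b,\ a+b,\ a-b\}$;*
2. *$n$ is even, and $a$ and $b$ are odd;*
3. *$\gcd(n,a)=2$ and $\gcd(n,b)=3$.*

*Proof:* In each case we give two distinct planes with the same value of $B$, and apply Lemma 1.1.

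1. Let $h=\gcd(n,u)$. On $\mathbb F_{2^h}$ one of the relations $B_\sigma=0$, $B_\tau=0$, $B_\sigma=\sigma B_\tau$, $B_\sigma=B_\tau$ holds. So $B$ takes at most $2^h$ values there. This subfield contains $(2^h-1)(2^h-2)/6>2^h$ planes.

2. This is the argument of [BH09] for the pair $(s,3s)$. Let $\zeta$ have order $3$. Then $\zeta\,\sigma\zeta=\zeta\,\tau\zeta=1$, so $B(\zeta\Pi)=B(\Pi)$. Take $\Pi$ spanned by $1$ and an element outside $\mathbb F_4$.

3. Here $6\mid n$ and $b\equiv3\bmod6$. Let $\zeta$ in $\mathbb F_{64}$ have order $9$, so that $\zeta\,\tau\zeta=1$. On the planes $\mathbb F_4$ and $\zeta\mathbb F_4$, the form $B_\sigma$ vanishes and $B_\tau$ takes the same value. ∎

**Proposition 5.2.** *If $(a,b)$ is not a Kasami pair, then $d\le5$.*

*Proof:* Suppose $d=7$. By Lemmas 1.1 and 5.1, the numbers $\gcd(n,a)$ and $\gcd(n,b)$ are coprime and at most $3$, and they are not $2$ and $3$ in either order. So one of them is $1$.

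After exchanging $a$ and $b$ and changing the sign of $a$, we may assume that $b$ is a unit and $a=rb$ with $0\le r\le n/2$. By Lemma 5.1, the numbers $\gcd(n,r)$ and $\gcd(n,r\pm1)$ are at most $3$. In particular $r\ge2$. By the same lemma, (H) holds.

The pair $(r,1)$ is not a Kasami pair, since $(rb,b)$ is not. Lemmas 1.3 and 1.4 now give an admissible polynomial, and Proposition 4.2 gives $d\le5$, a contradiction. ∎

## 6 Separating the distances 5 and 7

For completeness we include a short proof of the known direction. We use the following standard fact [BH09, Lemma 1]. If $\rho$ generates $\operatorname{Gal}(L/\mathbb F_2)$ and $c_0,\dots,c_k$ in $L$ are not all zero, then
$$\dim_{\mathbb F_2}\ker(c_0+c_1\rho+\dots+c_k\rho^k)\le k.\tag{6.1}$$

**Proposition 6.1** ([K71], [BH09])**.** *If $(a,b)$ is a Kasami pair, then $d=7$.*

*Proof:* By Lemma 1.1 it suffices to exclude a word $\{x_1,\dots,x_5\}$ of weight $5$. These five elements are distinct and nonzero and sum to zero, so $x_1,\dots,x_4$ are independent over $\mathbb F_2$. Put $v=(x_1,\dots,x_4)$.

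The alternating form $\beta(y,y')=\sum_{k\ne l}y_ky'_l$ on $L^4$ is nondegenerate. For every automorphism $\gamma$ of $L$,
$$\beta(v,\gamma v)=\sum_{k=1}^5x_k\,\gamma x_k.$$
Let $\rho x=x^{2^s}$. For the pair $(s,2s)$ we get $\beta(v,\rho^iv)=0$ for $i=-1,0,1,2$. For the pair $(s,3s)$ we get it for $i=-3,-1,1,3$, and $\rho^2$ is a generator because $n$ is odd.

In both cases $v$ is orthogonal to four successive conjugates of $v$ under a generator. By (6.1) these span $L^4$. So $v=0$, a contradiction. ∎

*Proof of Theorem 0.1 and Corollary 0.2:* The theorem follows from Lemma 1.1 and Propositions 5.2 and 6.1. The corollary spells out when $(s,rs)$ is a Kasami pair. ∎

*Proof of Corollary 0.3:* By Theorem 0.1, $(a,b)$ is a Kasami pair. For $\alpha,\beta,\nu$ in $L$ put
$$W_{\alpha,\beta}(\nu)=\sum_{x\in L}(-1)^{\operatorname{Tr}(\nu x+\alpha x\,\sigma x+\beta x\,\tau x)}.$$
The multiset of these numbers determines the weight distribution of the dual code, and hence that of $\mathcal C_{a,b}$ by the MacWilliams identities.

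Let $u=u(\alpha,\beta)$ be the dimension of the radical of $\operatorname{Tr}(\alpha B_\sigma+\beta B_\tau)$. The function $W_{\alpha,\beta}$ takes values in $\{0,\pm2^{(n+u)/2}\}$. Its sum is $2^n$ and the sum of its squares is $2^{2n}$. So its multiset of values depends only on $u$.

The radical is the kernel of
$$x\mapsto\alpha\,\sigma x+\sigma^{-1}(\alpha x)+\beta\,\tau x+\tau^{-1}(\beta x).$$
For $(\alpha,\beta)\ne0$, applying (6.1) to $\rho$ or to $\rho^2$ gives $u\le4$. Also $u\equiv n\bmod2$. So $u$ takes at most three values.

For $k=1,2,3$ we have
$$2^{2n}\sum_{\alpha,\beta}2^{(n+u)(k-1)}=\sum_{\alpha,\beta,\nu}W_{\alpha,\beta}(\nu)^{2k}=2^{3n}\,\#\Big\{x\in L^{2k}:\sum_i\operatorname{syn}(x_i)=0\Big\}.$$
Since $d=7$, the tuples counted on the right are exactly those in which every entry occurs an even number of times. Their number does not depend on $(a,b)$. These three equations form a Vandermonde system, which determines how often each value of $u$ occurs. The result is therefore the same as for $(a,b)=(1,2)$. ∎

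## References

[AT] E. Artin and J. Tate, *Class field theory*, Benjamin, New York, 1968.

[BH09] C. Bracken and T. Helleseth, *Triple-error-correcting BCH-like codes*, arXiv:0901.1827.

[C+00] A. Chang, P. Gaal, S. W. Golomb, G. Gong, T. Helleseth and P. V. Kumar, *On a conjectured ideal autocorrelation sequence and a related triple-error correcting cyclic code*, IEEE Trans. Inform. Theory **46** (2000), 680–687.

[D77] V. G. Drinfeld, *Commutative subrings of certain noncommutative rings*, Funct. Anal. Appl. **11** (1977), 9–12.

[DGNS04] A. Doliwa, P. Grinevich, M. Nieszporski and P. M. Santini, *Integrable lattices and their sub-lattices: from the discrete Moutard (discrete Cauchy–Riemann) 4-point equation to the self-adjoint 5-point scheme*, arXiv:nlin/0410046.

[Do06] A. Doliwa, *The B-quadrilateral lattice, its transformations and the algebro-geometric construction*, arXiv:nlin/0601057.

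[HS11] V. Herbert and S. Sarkar, *On the triple-error-correcting cyclic codes with zero set $\{1,2^i+1,2^j+1\}$*, Cryptography and Coding, Lecture Notes in Comput. Sci. 7089, Springer, 2011; hal-00627007.

[K71] T. Kasami, *The weight enumerators for several classes of subcodes of the 2nd order binary Reed–Muller codes*, Information and Control **18** (1971), 369–394.

[KO06] R. Kenyon and A. Okounkov, *Planar dimers and Harnack curves*, Duke Math. J. **131** (2006), 499–524.

[M71] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. (4) **4** (1971), 181–192.

[M78] D. Mumford, *An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg–de Vries equation and related non-linear equations*, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 115–153.

[S] J.-P. Serre, *Algebraic groups and class fields*, Grad. Texts in Math. 117, Springer, 1988.

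[ZSH10] X. Zeng, J. Shan and L. Hu, *A triple-error-correcting cyclic code from the Gold and Kasami–Welch APN power functions*, arXiv:1003.5993.
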